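\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{\textbf{A Short Proof that a Pair of Shilnikov Loops\\ Produces Heterodimensional Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\noindent{\bf Abstract.} We give a short proof of D.~Li's theorem on the creation of heterodimensional cycles from two homoclinic loops to a saddle-focus in dimension at least 4. The parameter values, the periodic orbit of index 3 and the non-transverse connection are found together, as one fixed point of a continuous map. The other connection comes from a single estimate for pairs of points. No invariant foliation of a neighborhood of the loops, no horseshoes and no derivatives with respect to parameters are needed.

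\section{Introduction}

The index of a hyperbolic periodic orbit is the dimension of its unstable manifold. Two such orbits of different indices form a heterodimensional cycle if the unstable manifold of each meets the stable manifold of the other. These cycles are a basic source of robustly non-hyperbolic dynamics (see \cite{bd96,bdv}).

Near a homoclinic loop to a saddle-focus there can be infinitely many saddle periodic orbits \cite{sh70}, and their indices can differ \cite{os87,os92}. One generic loop still cannot produce a cycle, because the dynamics near it is confined to a 3-dimensional invariant manifold \cite{tu96}. Li \cite{li17} proved that two loops can, and Li and Turaev \cite{lt17} treated the symmetric case. In this paper we reprove the theorems of \cite{li17}, under the same hypotheses, by a simpler argument.

Let $X$ be a $C^r$ flow in $\R^n$, $r\geqslant3$, $n\geqslant4$, with an equilibrium $O$. After a scaling of time, the eigenvalues at $O$ are assumed to be $1$, $-\rho\pm i\omega$ and $n-3$ others with real parts less than $-\rho$, where
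\[
\omega>0,\qquad 0<\rho<\tfrac12 .
\]
We use the local coordinates $y\in\R$, $\mathbf x=(x_1,x_2)\in\R^2$, $z\in\R^{n-3}$ and the time of \cite[Appendix A]{sstc1}, in which
\begin{equation}\label{eq:nf}
\dot y=y,\qquad
\dot{\mathbf x}=\begin{pmatrix}-\rho&-\omega\\ \omega&-\rho\end{pmatrix}\mathbf x+f_{11}\mathbf x+f_{12}z,\qquad
\dot z=\mathcal Bz+f_{21}\mathbf x+f_{22}z .
\end{equation}
Here all $f_{ij}$ vanish at $O$, the $f_{1j}$ vanish on $W^s_{loc}(O)=\{y=0\}$, and the $f_{i1}$ vanish on the $y$-axis, which is $W^u_{loc}(O)$. The strong-stable leaves of $W^s_{loc}(O)$ are the sets $\{y=0,\ \mathbf x=\mathrm{const}\}$. The 3-dimensional extended unstable manifold $W^{uE}(O)$ is tangent to $\{z=0\}$ along the $y$-axis.

Suppose that the separatrices $\Gamma^+$ and $\Gamma^-$, which leave $O$ with $y>0$ and $y<0$, are homoclinic loops that do not lie in $W^{ss}(O)$. Following \cite{li17}, we make two more assumptions.

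\medskip\noindent{\bf Non-degeneracy Condition}: Along both loops, $W^{uE}(O)$ is transverse to the strong-stable leaves of $W^s(O)$.

\medskip\noindent{\bf Coincidence Condition}: The loops $\Gamma^+$ and $\Gamma^-$ meet the same strong-stable leaves of $W^s(O)$.

\section{Results}

Take a small cross-section $\Pi\subset\{x_2=0,\ x_1>0\}$ near $O$, with coordinates $(y,x,z)$ where $x=x_1$. By the coincidence condition, it can be placed so that the loops hit it at points $M^\pm=(0,x^\pm,z^\pm)$ with $x^+=x^-$. For nearby systems we put $\zeta=x^--x^+$. Let $\rho^*$ be the value of $\rho$ for $X$. The main result is Theorem~1 of \cite{li17}.

\begin{thm}\label{thm1}
Let $X_{\zeta,\rho}$ be a family of $C^r$ flows, parametrized by $\zeta$ and $\rho$, in which both loops persist and $X_{0,\rho^*}=X$. Then there are $(\zeta_j,\rho_j)\to(0,\rho^*)$ such that each $X_{\zeta_j,\rho_j}$ has a heterodimensional cycle between saddle periodic orbits of indices 2 and 3.
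\end{thm}

We keep the geometric picture of \cite{li17}. For the Poincar\'e map on $\Pi$, the cycle joins a fixed point $P$ near $M^+$ to a period-2 orbit $Q$ near $M^-$. The orbit $Q$ is the one discovered by Ovsyannikov and Shilnikov \cite{os87}, and it is obtained by tuning $\rho$. The parameter $\zeta$ makes $W^u(P)$ meet $W^s(Q)$, and expansion of areas (see also \cite{ts98,lt17}) makes $W^u(Q)$ meet $W^s(P)$. The simplification comes from three changes.

First, we do not fix $P$ in advance, but take it about as close to $\{y=0\}$ as the closer point of $Q$. Then $W^u_{loc}(P)$ already reaches the level of that point, and $W^u(Q)$ crosses $W^s_{loc}(P)$ one iterate after it leaves two explicit strips. This removes the analysis of the spiral $W^u(P)$, the chain of horseshoes and the $\lambda$-lemma.

Second, the orbit from $P$ to $Q$ is treated as an unknown, together with $Q$, $\zeta$ and $\rho$. All of them are found by one application of the Schauder--Tychonoff theorem, so no strong-stable leaves have to be constructed or controlled.

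Third, we require the trace at $Q$ to be zero. One elementary estimate (Lemma~\ref{lem:area}) then gives both the index of $Q$ and the growth of $W^u(Q)$. It replaces the index criterion that \cite{li17} imports from \cite{lt17}, as well as the absolutely continuous foliation and the quotient map.

The techniques themselves are classical. Lemma~\ref{lem:P} is Shilnikov's cross-form argument \cite{sh67}, the weighted sequences in Lemma~\ref{lem:Q} come from the Lyapunov--Perron method, and topological constructions of connecting orbits are common (see e.g.\ \cite{wz03,ckoz}).

The same proof yields the second theorem of \cite{li17}, where $\rho$ is fixed and the loops are split so that $M^\pm=(\pm\mu,x^\pm,z^\pm)$. It involves a coefficient $u$ of the Poincar\'e map, defined in \eqref{eq:u} below.

\begin{thm}\label{thm2}
Let $X_{\mu,\zeta,u}$ be a family of $C^r$ flows with $\rho\equiv\rho^*$ and $X_{0,0,u^*}=X$. Suppose that $\rho^*=p/q$ in lowest terms and $qu^*\in\mathbb Z$. Then there are $(\mu_j,\zeta_j,u_j)\to(0,0,u^*)$, $\mu_j\neq0$, such that each $X_{\mu_j,\zeta_j,u_j}$ has a heterodimensional cycle between saddle periodic orbits of indices 2 and 3.
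\end{thm}

Such pairs $(\rho^*,u^*)$ are dense. The statement in \cite{li17} has one more parameter, $v$, and follows from Theorem~\ref{thm2} by keeping $v$ constant.

\section{Proofs}
\subsection{Proof of Theorem \ref{thm1}}

We first put the Poincar\'e map $T$ into a form that is uniform on a sequence of strips. Then we construct $P$, construct $Q$ with the connection from $P$ to $Q$, compute the index of $Q$, and find the connection back.

\subsubsection{The Poincar\'e map $T$ on strips}

Let $\eps=(\zeta,\rho)$ range over a small closed rectangle $\mathcal E$ centered at $(0,\rho^*)$, on which $0<\rho<1/2$. All coefficients below, including $\omega$, depend continuously on $\eps$. Write $w=(x,z)$, $M^\pm=(0,w^\pm)$ and $\pr(y,x,z)=(y,x)$. Let $x^*$ be the value of $x^\pm$ for $X$, and put
\[
D'=\{|x-x^*|\leqslant\delta,\ \|z\|\leqslant\delta\},\qquad D=\{|x-x^*|\leqslant3\delta,\ \|z\|\leqslant3\delta\},\qquad \Pi=[-\delta,\delta]\times D .
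\]
Since $z$ decays faster than $\mathbf x$ along the loops, we can arrange that $\delta$ is small compared with $x^*$ and that $w^\pm\in\operatorname{int}D'$ for all $\eps\in\mathcal E$.

Our starting point, as in \cite{li17}, is the standard formula for the passage near a saddle-focus in the coordinates \eqref{eq:nf} (see \cite[Section 13.4]{sstc2}). For a small fixed $d>0$, the orbit of $(\pm de^{-s},x,z)\in\Pi$ reaches $\{y=\pm d\}$ at the point
\begin{equation}\label{eq:loc}
(x_1,x_2,\tilde z)=e^{-\rho s}\big[(x\cos\omega s,\ x\sin\omega s,\ 0)+R^\pm\big].
\end{equation}
Here $R^\pm$ and its first derivatives in $(s,x,z)$ are continuous in $(s,x,z,\eps)$ and tend to zero uniformly as $s\to\infty$.

The flow along $\Gamma^\pm$ defines a local diffeomorphism from $\{y=\pm d\}$ to $\Pi$ that sends the origin to $M^\pm$. Let $L^\pm$ be its derivative at the origin, restricted to the $\mathbf x$-plane. The tangent space of $W^{uE}(O)$ at $M^\pm$ is spanned by the range of $L^\pm$ and the velocity vector, which is transverse to $\Pi$. So the non-degeneracy condition says that $\pr L^\pm$ is invertible. Composing the two maps, we get
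\[
T(\pm de^{-s},x,z)=M^\pm+e^{-\rho s}\big[xL^\pm(\cos\omega s,\sin\omega s)+\tilde R^\pm\big],
\]
where $\tilde R^\pm$ has the same properties as $R^\pm$.

The $y$-component of $L^\pm(\cos\omega s,\sin\omega s)$ is a positive multiple of $\sin(\omega s+\theta^\pm)$ for some $\theta^\pm$. For a large integer $l$ we substitute $\omega s+\theta^\pm=2\pi l+\phi$ with $\phi\in I:=[-5\pi/4,\pi/4]$. This gives charts $\chi_l^\pm$ on strips $\Sigma_l^\pm=\chi_l^\pm(I\times D)$:
\[
\chi^\pm_l(\phi,w)=(\pm c^\pm h_le^{-\phi/\omega},\,w),\qquad h_l=e^{-2\pi l/\omega},\qquad c^\pm=de^{\theta^\pm/\omega}.
\]
In these charts
\begin{equation}\label{eq:T}
T\circ\chi_l^\pm=M^\pm+h_l^\rho F_l^\pm,\qquad F_l^\pm\xrightarrow[l\to\infty]{}G^\pm:=xe^{-\rho\phi/\omega}\Lambda^\pm(\sin\phi,\cos\phi),
\end{equation}
and the convergence is in $C^1(I\times D)$, uniformly in $\eps$. The map $\Lambda^\pm:\R^2\to\R^{n-1}$ is linear, $\pr\Lambda^\pm$ is invertible, and the $y$-row of $\Lambda^\pm$ is $(A^\pm,0)$ with $A^\pm>0$. We denote components by subscripts $y,x,z,w$. Only two properties of $G^\pm$ will be used.
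\begin{itemize}
\item[(G1)] Up to positive factors, $G^\pm_y$ equals $\sin\phi$ and $\partial_\phi G^\pm_y$ equals $\sin(\phi-\phi^*)$, where $\phi^*=\arctan(\omega/\rho)-\pi$.
\item[(G2)] $G^\pm$ depends only on $\xi=(\phi,x)$, and $\xi\mapsto\pr G^\pm(\xi)$ is a smooth embedding, bi-Lipschitz uniformly in $\eps$.
\end{itemize}
The second property holds because $\pr G^\pm$ is an invertible linear image of a polar coordinate map, and $I$ is shorter than $2\pi$.

Fix $\kappa\in(0,\pi/4)$ with $\kappa<\arctan(\omega/\rho)$ on $\mathcal E$. Then $\phi^*\in(\kappa-\pi,-\kappa)$, and $\partial_\phi G_y^\pm>0$ for $|\phi|\leqslant\kappa$. From now on $j$ is a large integer and $k=\lfloor\rho^*j\rfloor$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $j\to\infty$ and are uniform in everything else. Choose $\nu=\nu(j)>0$ with $\nu\to0$ and
\[
\|F_l^\pm-G^\pm\|_{C^1}\leqslant\nu^3\qquad(l=j,k;\ \eps\in\mathcal E).
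\]

\subsubsection{The index-1 fixed point $P$}

\begin{lem}\label{lem:P}
There is $c_0>0$ such that, for all large $j$ and all $\eps\in\mathcal E$, the map $T$ has a hyperbolic fixed point $P\in\Sigma^+_j$ of index 1 with
\[
W^s(P)\supset\{y=g(w),\ w\in D\},\qquad W^u(P)\supset\{w=\psi(y),\ |y|\leqslant c_0h_j^\rho\}.
\]
Here $0<g=O(h_j)$ and $\psi=w^++o(1)$, and both functions are continuous jointly in their argument and $\eps$.
\end{lem}

\begin{proof}
By (G1) and the choice of $\kappa$, there is $c_0>0$ such that, for $|\bar Y|\leqslant c_0$ and $w\in D$, the equation $F^+_{j,y}(\phi,w)=\bar Y$ has a unique root $\phi=\Phi(\bar Y,w)$ in $(-\kappa,\kappa)$. The first derivatives of $\Phi$ are $O(1)$. In the coordinate $Y=y/h_j^\rho$, formula \eqref{eq:T} shows that $T(Y,w)=(\bar Y,\bar w)$ whenever
\[
(Y,\bar w)=\Psi(\bar Y,w):=\big(c^+h_j^{1-\rho}e^{-\Phi/\omega},\ w^++h_j^\rho F^+_{j,w}(\Phi,w)\big).
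\]
The map $\Psi$ is $o(1)$-close in $C^1$ to the constant $(0,w^+)$. Hence it is a $\frac12$-contraction of $N=[-c_0,c_0]\times D$ in the norm $\max(|Y|,\|w\|)$. Its fixed point $P$ is also fixed by $T$.

Consider the equations
\[
(Y_m,w_{m+1})=\Psi(Y_{m+1},w_m),
\]
either for $m\geqslant0$ with $w_0$ given, or for $m<0$ with $Y_0$ given. In both cases the right-hand side is a $\frac12$-contraction of the space of sequences $(Y_m,w_{m+1})\in N$ with the supremum metric. So there is a unique solution, which is continuous in $\eps$ and $\frac12$-Lipschitz in the given value. The distances $d_m$ from $(Y_m,w_{m+1})$ to $P$ satisfy $d_m\leqslant\frac12\max(d_{m-1},d_{m+1})$, so their upper limit is zero. Thus $(Y_m,w_m)$ is a forward or backward orbit converging to $P$. The first case defines $g(w_0)=h_j^\rho Y_0$ and the second defines $\psi(h_j^\rho Y_0)=w_0$. The bounds on $g$ and $\psi$ follow from the formula for $\Psi$.

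The same argument, applied to the linear map $D\Psi(P)$ and bounded sequences, gives $DT(P)$ an $(n-2)$-dimensional space of forward orbits tending to zero and a line of backward orbits tending to zero. As $\dim\Pi=n-1$, the point $P$ is hyperbolic of index 1.
\end{proof}

\subsubsection{The period-2 orbit $Q$ and the intersection $W^u(P)\cap W^s(Q)$}

The remaining orbits alternate between $\Sigma^-_j$ and $\Sigma^-_k$. We write $G=G^-$, $c=c^-$ and
\[
(\Sigma_m,\chi_m,F_m,\sigma_m)=
\begin{cases}(\Sigma_j^-,\chi_j^-,F_j^-,h_j^\rho)&\text{for even }m,\\[2pt] (\Sigma_k^-,\chi_k^-,F_k^-,h_k^\rho)&\text{for odd }m.\end{cases}
\]

\begin{lem}\label{lem:Q}
There are $\eps_j\to(0,\rho^*)$ such that, for large $j$ and $\eps=\eps_j$, the map $T$ has a period-2 orbit $Q=\{Q_0,Q_1\}$ with $Q_i\in\operatorname{int}\Sigma_i$ and $\tr DT^2(Q_0)=0$, and the forward orbit of some point $H\in W^u(P)$ converges to $Q$.
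\end{lem}

\begin{proof}
We look for $Q_m=\chi_m(q_m)$, where $q_m=(\phi_m,w_m)=(\phi_m,x_m,z_m)$ is 2-periodic in $m$, and for $T^m(H)=\chi_m(q_m+v_m)$, where
\[
v_m=\beta_m(\nu^2a_m,\,b_m)\in\R^2\times\R^{n-3},\qquad \beta_0=2\delta,\qquad\beta_{m+1}=\nu\sigma_m\beta_m .
\]
The unknowns range over the set $\mathcal K$ defined by
\[
(\zeta,\rho)\in\mathcal E,\quad\phi_0\in[\kappa-\pi,-\kappa],\quad\phi_1\in[-\kappa,\kappa],\quad w_0,w_1\in D',\quad\|a_m\|,\|b_m\|\leqslant1\quad(m\geqslant0).
\]
This set is convex and compact in the product topology, and $q_m+v_m\in I\times D$ on it. We shall write every requirement as an equation for one unknown. In these equations each $O(\cdot)$ or $o(1)$ stands for a definite continuous function of finitely many unknowns, whose bound holds on all of $\mathcal K$ and is independent of $m$.

\smallskip\noindent{\it Periodicity.} The $w$-components of $T(Q_0)=Q_1$ and $T(Q_1)=Q_0$ are
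\begin{equation}\label{eq:w}
w_1=w^-+\sigma_0F_{0,w}(q_0),\qquad w_0=w^-+\sigma_1F_{1,w}(q_1).
\end{equation}
The $y$-component of $T(Q_1)=Q_0$ is $F_{1,y}(q_1)=-c\,h_j\sigma_1^{-1}e^{-\phi_0/\omega}$. Since $h_j\sigma_1^{-1}\leqslant h_j^{1-\rho}$, by (G1) it has the form $\sin\phi_1=o(1)$. It therefore follows from
\begin{equation}\label{eq:phi1}
\phi_1=\arcsin o(1).
\end{equation}
The $y$-component of $T(Q_0)=Q_1$ is $h_j^\rho F_{0,y}(q_0)=-c\,h_ke^{-\phi_1/\omega}$. By (G1), $F_{0,y}(q_0)$ is negative and bounded away from zero on $\mathcal K$. Taking logarithms, we get
\begin{equation}\label{eq:rho}
\rho=\frac{k+\Theta}{j}=\rho^*+O(1/j),\qquad\text{where}\quad\Theta=\frac1{2\pi}\Big(\phi_1+\omega\ln\frac{|F_{0,y}(q_0)|}{c}\Big).
\end{equation}

\smallskip\noindent{\it Zero trace.} If $y_i=o(1)$ is the $y$-coordinate of $Q_i$, then
\[
DT(Q_i)=\sigma_i\,DF_i(q_i)\operatorname{diag}(\omega/|y_i|,1,\dots,1)=\frac{\sigma_i\omega}{|y_i|}\Big[\big(\partial_\phi G(q_i),0,\dots,0\big)+o(1)\Big],
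\]
where the last matrix is written by columns. Hence $\tr\big(DT(Q_1)DT(Q_0)\big)$ is a positive multiple of
\[
\partial_\phi G_y(q_0)\,\partial_\phi G_y(q_1)+o(1).
\]
The factor $\partial_\phi G_y(q_1)$ is bounded away from zero on $\mathcal K$. So, by (G1), the trace vanishes if
\begin{equation}\label{eq:phi0}
\phi_0=\phi^*+\arcsin o(1).
\end{equation}

\smallskip\noindent{\it The forward orbit of $H$.} Once $Q$ is periodic, the points $\chi_m(q_m+v_m)$ form an orbit if and only if
\[
\chi_{m+1}(q_{m+1}+v_{m+1})-\chi_{m+1}(q_{m+1})=\sigma_m\Big(\int_0^1DF_m(q_m+tv_m)\,dt\Big)v_m\qquad(m\geqslant0).
\]
The left-hand side equals $\beta_{m+1}(O(\nu^2),b_{m+1})$. With respect to $\R^2\times\R^{n-3}$, the integral is
\[
\begin{pmatrix}U_m&O(\nu^3)\\ O(1)&O(\nu^3)\end{pmatrix},\qquad U_m=\partial_\xi\pr G(q_m)+o(1),
\]
and $U_m^{-1}=O(1)$ by (G2). After division by $\sigma_m\beta_m$, the two components of the equation read $O(\nu^3)=\nu^2U_ma_m+O(\nu^3)$ and $\nu b_{m+1}=O(\nu^2)$. That is,
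\begin{equation}\label{eq:ab}
a_m=O(\nu),\qquad b_{m+1}=O(\nu)\qquad(m\geqslant0).
\end{equation}

\smallskip\noindent{\it The condition $H\in W^u(P)$.} The $y$-coordinate $y_H$ of $H=\chi_0(q_0+v_0)$ is $O(h_j)=o(h_j^\rho)$, so it lies in the domain of $\psi$. Let $\Delta x=O(\nu^2)$ be the $x$-component of $v_0$. We need $(x_0+\Delta x,\ z_0+2\delta b_0)=\psi(y_H)$. By \eqref{eq:w} we have $x_0=x^++\zeta+\sigma_1F_{1,x}(q_1)$, so the condition becomes
\begin{equation}\label{eq:zeta}
\zeta=\psi_x(y_H)-x^+-\sigma_1F_{1,x}(q_1)-\Delta x=o(1),\qquad b_0=\frac{\psi_z(y_H)-z_0}{2\delta}.
\end{equation}
The last expression has norm at most 1, because $\|\psi_z\|\leqslant\delta$ and $\|z_0\|\leqslant\delta$.

\smallskip
Each unknown occurs exactly once as a left-hand side in \eqref{eq:w}--\eqref{eq:zeta}, and for large $j$ the corresponding right-hand side lies in the range allowed for that unknown. Thus the right-hand sides define a continuous map $\mathcal K\to\mathcal K$. By the Schauder--Tychonoff theorem \cite{ty35}, a continuous self-map of a non-empty compact convex subset of a locally convex space has a fixed point. This fixed point solves all the equations. Its parameters tend to $(0,\rho^*)$ by \eqref{eq:rho} and \eqref{eq:zeta}, and $T^m(H)$ converges to $Q$ because $\beta_m\to0$.
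\end{proof}

\subsubsection{The index of $Q$}

From now on $\eps=\eps_j$. We say that a set has \emph{slope at most $K$} if any two of its points satisfy $\|z-z'\|\leqslant K\|(y,x)-(y',x')\|$. By (G2), there is $C$ such that $G$ is $C$-Lipschitz and $\|\pr G(\xi)-\pr G(\xi')\|\geqslant\|\xi-\xi'\|/C$. We put $K=8C^2$.

\begin{lem}\label{lem:area}
Let $j$ be large. If a compact set $S\subset\Sigma_m$ has slope at most $K$, then $T(S)$ has slope at most $K/2$, and $\area(\pr T(S))\geqslant2\area(\pr S)$.
\end{lem}

\begin{proof}
Let two points of $S$ differ by $(\Delta\xi,\Delta z)$ in the chart $\chi_m$. Since $|dy/d\phi|\leqslant1$, we have $\|\Delta z\|\leqslant K\|\Delta\xi\|$. The map $F_m-G$ is $\nu^3$-Lipschitz, so the difference $\Delta$ of the images of the two points satisfies
\begin{equation}\label{eq:two}
\frac{\sigma_m}{2C}\|\Delta\xi\|\leqslant\|\pr\Delta\|\leqslant\|\Delta\|\leqslant2C\sigma_m\|\Delta\xi\| .
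\end{equation}
Hence $T(S)$ has slope at most $4C^2=K/2$. Let $\hat S$ be the set of $\xi$-coordinates of the points of $S$. By \eqref{eq:two}, $\hat S$ is the image of $\pr T(S)$ under a $(2C/\sigma_m)$-Lipschitz map. If $\Sigma_m=\Sigma_l^-$, then $|dy/d\phi|=O(h_l)$ and $\sigma_m=h_l^\rho$, so
\[
\area(\pr S)\leqslant O(h_l)\area(\hat S)\leqslant O(h_l^{1-2\rho})\area(\pr T(S)).
\]
The last factor $O(h_l^{1-2\rho})$ tends to zero because $\rho<1/2$.
\end{proof}

\begin{lem}\label{lem:index}
For large $j$, the orbit $Q$ is hyperbolic of index 2, and its unstable plane at $Q_0$ has slope at most $K/2$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:area} to shrinking discs in 2-planes through $Q_i$. In the limit, $DT(Q_i)$ sends planes of slope at most $K$ to planes of slope at most $K/2$, and at least doubles the projected area on them. The planes of slope at most $K$ form a closed ball in the space of linear maps $\R^2\to\R^{n-3}$. By Brouwer's theorem, one of them, $E_0$, is invariant under $DT^2(Q_0)$. It has slope at most $K/2$, as does $E_1=DT(Q_0)E_0$. The two multipliers in $E_0$ satisfy $|\lambda_1\lambda_2|\geqslant4$.

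The other multipliers are the eigenvalues of the map induced on $\R^{n-1}/E_0$. Identify $\R^{n-1}/E_i$ with the $z$-space by the projection along $E_i$, whose norm is at most $1+K$. On the $z$-space we have $DT(Q_i)=\sigma_i\partial_zF_i=o(\sigma_i)$. So these multipliers are $o(\sigma_0\sigma_1)$, and in particular they lie inside the unit circle. Since the trace is zero, $|\lambda_1+\lambda_2|<1$. If one of $|\lambda_1|,|\lambda_2|$ were at most 1, the other would be less than 2, contrary to $|\lambda_1\lambda_2|\geqslant4$.
\end{proof}

\subsubsection{The intersection $W^u(Q)\cap W^s(P)$}

\begin{lem}\label{lem:back}
For large $j$, the manifold $W^u(Q)$ meets $W^s(P)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:index}, a small closed disc $S_0\subset W^u_{loc}(Q_0)$ around $Q_0$ lies in $\Sigma_0$, has slope at most $K$, and has a projection of positive area. Put $S_{m+1}=T(S_m)$ as long as $S_m\subset\Sigma_m$. By Lemma~\ref{lem:area}, the area of $\pr S_m$ at least doubles at each step. The strips are bounded, so there is a first $m\geqslant1$ with $S_m\not\subset\Sigma_m$.

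The disc $S_m$ contains $Q_m$, and it lies within $o(1)$ of $M^-$, so its $w$-coordinates belong to $D$. It therefore contains a path in $\Sigma_m$ from $Q_m$ to a point where $\phi$ is an endpoint of $I$. At both endpoints $\sin\phi=1/\sqrt2$. By \eqref{eq:T} and (G1), the image of this path lies in $\Pi$ and runs from $Q_{m+1}$, where $y<0$, to a point where
\[
y\geqslant c_1\sigma_m\geqslant c_1h_j^\rho,
\]
with $c_1>0$ independent of $j$. Since $0<g=O(h_j)=o(h_j^\rho)$, the function $y-g(w)$ changes sign along the image. Its zero is a point of $W^u(Q)\cap W^s(P)$.
\end{proof}

By Lemmas~\ref{lem:P}, \ref{lem:Q}, \ref{lem:index} and \ref{lem:back}, for $\eps=\eps_j$ the saddles $P$ and $Q$ of $T$ have indices 1 and 2 and are connected in both directions. The corresponding periodic orbits of the flow have indices 2 and 3. This proves Theorem~\ref{thm1}. \qed

\medskip\noindent{\bf Remark.} Although the theorem does not ask for it, the two connections are transverse and quasi-transverse, as in \cite{li17}. At the point found in Lemma~\ref{lem:back}, the tangent plane of $W^u(Q)$ contains a vector $(1,0,b)$ with $\|b\|\leqslant K$. This vector is not tangent to the graph of $g$, which is $h_j^\rho$-Lipschitz. A non-zero vector tangent to the graph of $\psi$ at $H$ satisfies $\|dw\|\leqslant h_j^{-\rho}|dy|=o(1)|d\phi|$. So the infinitesimal form of \eqref{eq:two} applies to it and to all its images, and its $m$-th image has length at least $\mathrm{const}\cdot\prod_{i<m}(\sigma_i/2C)$. The stable multipliers of $Q$ are $o(\sigma_0\sigma_1)$, so this vector is not tangent to $W^s(Q)$.

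\subsection{Proof of Theorem \ref{thm2}}

The coefficient $u$ is defined by\footnote{In the notation of \cite{li17}, where $\theta=\theta^-+\pi/2$, this is $2\pi u=\omega\ln(B\sin\varphi)-(1-\rho)\theta-\rho(3\pi/2+\varphi)+\pi/2$. Here $\varphi=\arctan(\omega/\rho)$, as in Lemma~3 of that paper; in some later formulas there the fraction is printed inverted.}
\begin{equation}\label{eq:u}
u=\frac{\omega}{2\pi}\ln\frac{|G^-_y(\phi^*,x^+)|}{c^-}-\rho .
\end{equation}
Since $p$ and $q$ are coprime, there are arbitrarily large integers $j>k$ with $\rho j-k=u^*+\rho$. We use these pairs $(j,k)$, put $\mu=e^{-j^2}$, and let $\eps=(\zeta,u)$ range over a small rectangle centered at $(0,u^*)$. The terms $\pm\mu h_l^{-\rho}$, $l=j,k$, are $o(1)$ and can be included in $F^\pm_{l,y}$. Then \eqref{eq:T} holds with $(0,w^\pm)$ in place of $M^\pm$.

The proof of Theorem~\ref{thm1} now applies unchanged, except that \eqref{eq:rho}, which reads $\Theta=u^*+\rho$, must be turned into an equation for $u$. Let $\Theta'$ be obtained from $\Theta$ by replacing $\phi_1$ and $\phi_0$ with the right-hand sides of \eqref{eq:phi1} and \eqref{eq:phi0}, and $x_0$ with $\psi_x(y_H)-\Delta x=x^++o(1)$. Then $\Theta'=u+\rho+o(1)$ on $\mathcal K$, and $\Theta'=\Theta$ whenever the other equations hold. So we may replace \eqref{eq:rho} by
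\[
u=u+(u^*+\rho-\Theta')=u^*+o(1).
\]
The right-hand sides again map $\mathcal K$ into itself, and the theorem follows. \qed

\section{Discussion}

The proof uses only the $C^1$ convergence in \eqref{eq:T} and the continuity of $T$ and $DT$ in the parameters. It gives a cycle for every large $j$, with $\rho_j-\rho^*=O(1/j)$, and all points of the cycle in $\Pi$ tend to $\{M^+,M^-\}$.

The longer constructions of \cite{li17} give some information beyond the two theorems. There $P$ can be kept fixed along the sequence in Theorem~\ref{thm1}, and one also finds connections from a periodic orbit to a loop and from $O$ to a periodic orbit. We have not reproved these additional facts. The symmetric problem of \cite{lt17} is not covered either, since the symmetry forces $\zeta=0$.

\end{document}
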